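# Rational Capability under Arbitrary Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic R-ATL adds to ATL operators for what a coalition can enforce when none of its members plays a strictly dominated strategy. Li, Lorini and Mittelmann introduced it and left open its axiomatization and the complexity of its satisfiability problem over the class of all concurrent game structures with preferences. We settle both questions. The logic embeds polynomially into ATL with no assumption on preferences, its satisfiability problem is EXPTIME-complete, and it has an explicit complete axiom system. We also prove 2EXPTIME-completeness for the corresponding extension of ATL\*, and extend the axiomatization and the EXPTIME bound to iterated dominance.

**Keywords:** strategic reasoning; dominance; axiomatization; satisfiability

## 1 Introduction

Coalition logic (CL) [12] and alternating-time temporal logic (ATL) [1] describe what groups of agents can bring about. Their models do not say what the agents want, so a coalition may be credited with an ability that none of its members would ever use.

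Li, Lorini and Mittelmann [10] address this by giving each agent, at each state, a preference order over computations. Their logics R-CL and R-ATL can restrict a coalition to undominated strategies. They give an axiom system for the next-time fragment R-CL. For R-ATL, they state an embedding into ATL and an EXPTIME bound under the assumption that preferences are *stable*, that is, do not change over time. Among their open problems are the complexity and the axiomatization of R-ATL without that assumption, and the extension to iterated dominance.

The difficulty is that rational capability has no fixpoint unfolding: a strategy that is undominated now may be dominated one step later. We therefore do not unfold it. We first determine which assignments of truth values to rational-capability formulas can be produced by preferences, and then express the answer in ATL. This gives:

- a realization theorem characterizing these assignments (Lemma 1 and Theorem 1);
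- polynomial embeddings of R-ATL into ATL, and of its extension R-ATL\* into ATL\*, for arbitrary preferences (Theorems 2 and 3);
- EXPTIME-completeness of R-ATL, even when the agents are part of the input, and 2EXPTIME-completeness of R-ATL\* (Corollary 1);
- a sound and complete axiomatization of full R-ATL (Theorem 4);
- an axiomatization and EXPTIME-completeness for the logic with all finite levels of iterated dominance (Theorem 5).

Theorems 2–4 and Corollary 1 cover both the class of all models and the class in which undominated strategies always exist. We do not determine the logic of the stable class. Example 2 shows that the embedding stated for that class in [10] fails, and our proofs use no result of [10].

Section 2 reviews earlier work, and Sections 3 and 4 fix the semantics and the language. Section 5 contains the realization theorem and the embeddings, Section 6 the axiomatization, and Section 7 iterated dominance. The longer proofs are in Appendices A–E.

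## 2 Related work

The closest work is [10], whose semantics we adopt and whose arXiv numbering we follow. We also take from it the idea of marking rational moves by fresh atoms. Li and Lorini [9] have since studied axiomatization and complexity for other modalities over games with preferences, which express benefit and harm.

Bulling, Jamroga and Dix [2] restrict ATL to plausible strategy profiles named by terms. Guelev [7] eliminates preference operators from ATL\* with strategy contexts when indiscernibility by preferences has finite index. In our setting preferences are arbitrary total preorders. Strategy logic can compare strategies directly, but its satisfiability problem is undecidable [11].

Our constructions use three further known ideas. Agents vote for formulas in the completeness proofs for ATL [5] and R-CL [10]. Removing unwanted strategies by endless chains of dominating ones comes from implementation theory, see Jackson [8]. Expressing a conjunction of path conditions by cases on their order of fulfilment is due to Emerson and Halpern [4]. The new step is a construction in which strict dominance forces every rational strategy to follow several prescribed infinite computations, while ordinary capabilities stay unchanged.

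## 3 Semantics

### 3.1 Preliminaries

Fix a countably infinite set of atoms and a set of agents $N=\{1,\dots,n\}$ with $n\ge1$.

**Definition 1 (CGS).** A *concurrent game structure* consists of a nonempty set $W$ of states, a nonempty set $A_i(w)$ of actions for each agent $i$ and state $w$, a successor $o(w,a)\in W$ for each $a\in\prod_iA_i(w)$, and a valuation of the atoms.

This is the functional form of the definition in [10]. As there, the sets of states and actions may be infinite.

A *computation* is an infinite path $\lambda=\lambda(0)\lambda(1)\cdots$ of states. A *strategy* for $i$ maps each finite path to an action available to $i$ at its last state. A strategy for a coalition $C$ is a tuple of strategies for its members. Its *outcomes* from $w$ are the computations from $w$ that are consistent with it. A strategy for $N$ has exactly one outcome.

### 3.2 Preferences and dominance

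**Definition 2 (CGSP).** A *CGS with preferences* is a CGS together with a total preorder $\preceq_{i,w}$ on the computations from $w$, for all $i$ and $w$. It is *stable* if, whenever $v$ is a successor of $w$, we have $\lambda\preceq_{i,v}\lambda'$ iff $w\lambda\preceq_{i,w}w\lambda'$.

**Definition 3 (Rational strategy).** A strategy $\sigma'$ of $i$ *dominates* $\sigma$ at $w$ if, against every strategy of $N\setminus\{i\}$, the outcome of $\sigma'$ from $w$ is strictly $\preceq_{i,w}$-better than that of $\sigma$. A strategy is *rational at $w$* if no strategy dominates it at $w$.

Let $\mathcal P$ be the class of all CGSPs. Let $\mathcal P^+$ be the class of those in which every agent has a rational strategy at every state. The two classes differ.

**Example 1 (Waiting).** A single agent may stay at $w$ or leave for a sink. Leaving at step $k\ge1$ has utility $k$, and never leaving has utility $0$. Every strategy is dominated at $w$.

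## 4 Language

State formulas $\varphi$ and path formulas $\gamma$ of R-ATL\* are given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\langle C\rangle\gamma\mid\langle C\rangle^{r}\gamma,\qquad
\gamma::=\varphi\mid\neg\gamma\mid\gamma\wedge\gamma\mid X\gamma\mid G\gamma\mid\gamma\,U\,\gamma .$$
R-ATL is the fragment in which every coalition operator is followed by $X\varphi$, $G\varphi$ or $\varphi U\psi$, for state formulas $\varphi,\psi$. ATL and ATL\* omit $\langle C\rangle^r$.

As in [10], $G$ and $U$ are strict. Thus $G\varphi$ requires $\varphi$ at all positions $k\ge1$, and $\varphi U\psi$ requires $\psi$ at some $k\ge1$ and $\varphi$ at $1,\dots,k-1$. A strategy *enforces* $\gamma$ from $w$ if all its outcomes from $w$ satisfy $\gamma$. The coalition operators are interpreted as follows:

- $w\models\langle C\rangle\gamma$ iff some strategy for $C$ enforces $\gamma$ from $w$;
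- $w\models\langle C\rangle^r\gamma$ iff some strategy for $C$, all of whose components are rational at $w$, enforces $\gamma$ from $w$.

We abbreviate
$$F\varphi=\top U\varphi,\qquad \mathsf A\varphi=\varphi\wedge\langle\emptyset\rangle G\varphi,\qquad r_i=\langle i\rangle^rX\top .$$
The formula $r_i$ says that $i$ has a rational strategy. Axiom A-MC1 of [10] has the instance $\langle\emptyset\rangle^rX\top\to r_i$. By Example 1, that axiom is not valid for $\mathcal P$, although it is valid for $\mathcal P^+$. This is why we treat both classes.

**Example 2 (Rationality does not persist).** At $w$, agent 2 chooses between a sink $u$ and a state $v$. At $v$, agent 1 chooses between $u$ and a sink $y$. The atom $p$ fails only at $y$. Agent 1 has utility $1$ on computations ending in $y$ and $0$ on the others, and agent 2 is indifferent. These preferences are stable.

At $w$ every strategy of agent 1 is rational, since all give the same outcome when agent 2 chooses $u$. At $v$, moving to $u$ is dominated. Hence
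$$w\models\langle1\rangle^rGp\wedge\neg\langle1\rangle X\langle1\rangle^rGp .$$
The translation of [10] maps this to a formula of the form $\langle1\rangle G\psi\wedge\neg\langle1\rangle X\langle1\rangle G\psi$, which is unsatisfiable. So Theorem 1 of [10] does not hold as stated.

## 5 Realization and embedding

### 5.1 Realization

A *rational formula* has the form $\rho=\langle C_\rho\rangle^r\gamma_\rho$. A finite set $\Phi$ of rational formulas is *closed* if it contains $r_1,\dots,r_n$ and all rational subformulas of its members. A *$\Phi$-formula* is a state formula whose rational subformulas all lie in $\Phi$. Let $\Phi(\varphi)$ be the least closed set for which $\varphi$ is a $\Phi$-formula.

**Definition 4 (Quasi-model).** A *quasi-model* is a CGS whose valuation also assigns truth values to the rational formulas. We write $\Vdash$ for ATL\* truth in it, with rational formulas read as atoms.

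Every CGSP induces a quasi-model in which $\Vdash$ agrees with $\models$.

**Definition 5 (Safety).** In a quasi-model, a finite path $h$ is *$\rho$-winning* if $C_\rho$ has a strategy such that every computation that extends $h$, and is consistent with the strategy from the end of $h$ onwards, satisfies $\gamma_\rho$. A computation is *$\rho$-safe* if it satisfies $\gamma_\rho$ and all its nonempty finite prefixes are $\rho$-winning.

If a strategy for $C_\rho$ enforces $\gamma_\rho$, all its outcomes are $\rho$-safe, because that strategy is a witness for each prefix.

**Definition 6 (Demand).** A *demand* is a pair $(\Gamma,\Delta)$ of finite sets of rational formulas such that:

- the members of $\Gamma$ have nonempty, pairwise disjoint coalitions, with union $D$;
- every member of $\Delta$ has coalition $D$;
- $|\Delta|\le1$ unless $D=N$.

It is *active* at $w$ if all of $\Gamma$ is true and all of $\Delta$ is false at $w$. A computation *meets* it if it is $\rho$-safe for every $\rho\in\Gamma$ and violates $\gamma_\rho$ for every $\rho\in\Delta$.

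**Definition 7 (Coherence).** For closed $\Phi$, a quasi-model is *$\Phi$-coherent* if the following hold at every state $w$.

- **(H1)** If $\rho\in\Phi$ is true at $w$, then so are $\langle C_\rho\rangle\gamma_\rho$ and all $r_i$ with $i\in C_\rho$.
- **(H2)** Every demand with $\Gamma,\Delta\subseteq\Phi$ that is active at $w$ is met by a computation from $w$.

**Lemma 1.** *The quasi-model induced by a CGSP is $\Phi$-coherent for every closed $\Phi$.*

*Proof.* (H1) is immediate. For (H2), combine witnessing strategies for the members of $\Gamma$ into a strategy for $D$. Its components are rational, and its outcomes are $\rho$-safe for all $\rho\in\Gamma$. For each $\rho\in\Delta$, some outcome violates $\gamma_\rho$, since $\rho$ is false. One outcome serves for all of $\Delta$, because either $|\Delta|\le1$ or the outcome is unique. ∎

Our main construction shows that preferences impose no other constraint.

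**Theorem 1 (Realization).** *Let $M$ be a $\Phi$-coherent quasi-model. There are a CGSP $P$ and a map $\pi$ from its states onto those of $M$ such that*
$$P,s\models\psi\iff M,\pi(s)\Vdash\psi$$
*for all states $s$ and all $\Phi$-formulas $\psi$. In particular, $P\in\mathcal P^+$ if every $r_i$ holds throughout $M$.*

The proof is in Appendix A. Each agent attaches a tag to its action. A profile of formulas used as tags selects a computation meeting the corresponding demand, and play follows that computation for as long as everybody agrees. An agent may instead bet on the tags of the others. Each bet is dominated by a higher bet, so no bet is rational. But every strategy that abandons a selected computation is dominated by a suitable bet.

The construction uses preferences without best elements. This cannot be avoided, even for $\mathcal P^+$.

**Example 3.** For two agents, let
$$\xi=\neg\langle1\rangle^rFp\wedge\neg\langle1\rangle^rFq\wedge\langle\emptyset\rangle X\big((p\vee q)\wedge\langle1\rangle X(p\wedge q)\big).$$
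At $w$, let agent 2 choose between $u$, where only $p$ holds, and $v$, where only $q$ holds. At $u$ and $v$, agent 1 may stay or move to a sink where both hold. Make $\langle1\rangle^rFp$ and $\langle1\rangle^rFq$ false exactly at $w$, and make $r_1,r_2$ true everywhere. Then (H1) holds, and it settles the demands with $\Delta=\emptyset$. The two other active demands are met by $wv^\omega$ and $wu^\omega$. So $\xi$ is satisfiable in $\mathcal P^+$.

Now suppose that $\xi$ holds at a state from which agent 1 has a best computation $\lambda$. By symmetry, assume $\lambda(1)\models p$. Let agent 1 follow $\lambda$, and force $p\wedge q$ after any other first step. This strategy enforces $Fp$, and it is rational because $\lambda$ is one of its outcomes. This contradicts $\xi$.

### 5.2 Embedding

A *condition* is a path formula $\theta$ of one of two forms, where $\alpha_\theta,\beta_\theta$ are R-ATL formulas:

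- a *strong* condition $\alpha_\theta U\beta_\theta$;
- a *weak* condition $\alpha_\theta W\beta_\theta$, which abbreviates $(\alpha_\theta U\beta_\theta)\vee G\alpha_\theta$.

We regard $X\varphi$ as $\bot U\varphi$ and $G\varphi$ as $\varphi W\bot$. For an R-ATL formula $\rho=\langle C\rangle^r\gamma$, define two conditions:

- $\rho^+$ is $\gamma$ with $\alpha_\gamma$ replaced by $\alpha_\gamma\wedge\langle C\rangle\gamma$;
- $\rho^-$ has components $\alpha=\neg\beta_\gamma$ and $\beta=\neg\alpha_\gamma\wedge\neg\beta_\gamma$, and is strong iff $\gamma$ is weak.

**Lemma 2.** *In a quasi-model, a computation satisfies $\rho^-$ iff it violates $\gamma$. If $w\Vdash\langle C\rangle\gamma$, a computation from $w$ satisfies $\rho^+$ iff it is $\rho$-safe.*

*Proof.* The first claim is the usual duality of $U$ and $W$. For the second, both properties imply $\gamma$, so let $\lambda$ satisfy $\gamma$. Let $k\ge1$ be the first position where $\beta_\gamma$ holds, with $k=\infty$ if there is none. A prefix ending at a position $j\ge k$ is $\rho$-winning. A prefix ending at $j<k$ is $\rho$-winning iff $\lambda(j)\Vdash\langle C\rangle\gamma$. For $j=0$ this holds by assumption, and for $0<j<k$ it is what $\rho^+$ requires. ∎

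There may be exponentially many demands, but polynomially many ATL formulas suffice to enforce them all. Let $\varphi$ be an R-ATL formula and $\Phi=\Phi(\varphi)$. Take fresh atoms $z$, $c$, $g_i$ for $i\in N$, and $m_\theta$ for $\theta\in\{\rho^+,\rho^-:\rho\in\Phi\}$.

Informally, $g_i$ marks a rational opening move of $i$. The atom $z$ marks states carrying a selected computation, $c$ marks its continuation, and $m_\theta$ says that it satisfies $\theta$. Put
$$g_C=\bigwedge_{i\in C}g_i,\qquad[\theta]=\beta_\theta\vee(\alpha_\theta\wedge m_\theta).$$
Let $\chi$ be the conjunction of the following formulas, for all $\rho=\langle C\rangle^r\gamma\in\Phi$ and $\theta\in\{\rho^+,\rho^-\}$:

- **(E1)** $\rho\to\langle C\rangle\gamma\wedge\bigwedge_{i\in C}r_i$
- **(E2)** $\rho\to\langle C\rangle X\big(g_C\wedge(z\to[\rho^+])\big)$
- **(E3)** $\neg\rho\to\neg\langle C\rangle X\big(g_C\wedge\neg(z\wedge[\rho^-])\big)$
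- **(E4)** $(c\to z)\wedge(z\to\langle N\rangle Xc)$
- **(E5)** $m_\theta\to\langle\emptyset\rangle X(c\to[\theta])$
- **(E6)** $m_\theta\to\langle N\rangle\big(c\,U\,(c\wedge\beta_\theta)\big)$, if $\theta$ is strong.

Let $tr(\varphi)$ be $\varphi\wedge\mathsf A\chi$ with rational formulas read as atoms. This is an ATL formula, computable in time polynomial in $|\varphi|+n$.

**Theorem 2.** *An R-ATL formula $\varphi$ is satisfiable in $\mathcal P$ iff $tr(\varphi)$ is satisfiable in a CGS. The same holds for $\mathcal P^+$ when $r_1,\dots,r_n$ are added to $\chi$.*

The proof is in Appendix B. For R-ATL\*, take fresh atoms $g_i,c_i$ and put $c_C=\bigwedge_{i\in C}c_i$. Define $tr^*(\varphi)$ in the same way, with (E2)–(E6) replaced by

- **(E\*)** $\rho\leftrightarrow\langle C\rangle(\gamma\wedge Xg_C\wedge XGc_C)$.

**Theorem 3.** *Theorem 2 holds for R-ATL\* with $tr^\ast$ in place of $tr$.*

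The proof is in Appendix C.

**Corollary 1.** *For each of $\mathcal P$ and $\mathcal P^+$:*

1. *satisfiability of R-ATL is EXPTIME-complete, both for every fixed $N$ and when $N$ is listed in the input;*
2. *satisfiability of R-ATL\* is 2EXPTIME-complete for every fixed $N$.*

*Proof.* ATL satisfiability is in EXPTIME with the agents in the input [15, 6], and infinite action sets make no difference (Appendix D). ATL\* satisfiability is in 2EXPTIME [13]. These results concern the non-strict operators $G^0,U^0$. Our operators translate into them linearly. In ATL, $\langle C\rangle G$ becomes $\langle C\rangle X\langle C\rangle G^0$. In ATL\*, $G$ becomes $XG^0$. The operator $U$ is treated likewise.

For the lower bounds, $\langle\emptyset\rangle$ and $\langle N\rangle$ are the path quantifiers of CTL and CTL\*. These logics are EXPTIME-hard and 2EXPTIME-hard, respectively [4, 14]. Non-strict operators are expressed by strict ones in polynomial size after naming subformulas by fresh atoms. Finally, total indifference turns any CGS into a member of $\mathcal P^+$. ∎

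## 6 Axiomatization for R-ATL

We first express (H2) without fresh atoms. For a finite set $\Theta$ of conditions, put $\alpha_\Theta=\bigwedge_{\theta\in\Theta}\alpha_\theta$ and $\beta_\Theta=\bigwedge_{\theta\in\Theta}\beta_\theta$. Define $\mathsf E\emptyset=\top$ and, for $\Theta\ne\emptyset$,
$$\mathsf E\Theta=\langle N\rangle\Big(\alpha_\Theta\;U\bigvee_{\Theta'\subsetneq\Theta}\big(\beta_{\Theta\setminus\Theta'}\wedge\alpha_{\Theta'}\wedge\mathsf E\Theta'\big)\Big)\vee\eta_\Theta .$$
Here $\eta_\Theta$ is $\langle N\rangle G\alpha_\Theta$ if all members of $\Theta$ are weak, and $\bot$ otherwise.

**Lemma 3.** *In a quasi-model, $w\Vdash\mathsf E\Theta$ iff some computation from $w$ satisfies all of $\Theta$.*

*Proof.* We use induction on $|\Theta|$, the empty case being trivial. Let $\lambda$ satisfy $\Theta$. If no $\beta_\theta$ holds at a positive position, then all conditions are weak and $\lambda$ witnesses $\eta_\Theta$. Otherwise let $k\ge1$ be the first position where one does, and let $\Theta'$ contain the conditions whose $\beta$ fails at $k$. Then $\alpha_\Theta$ holds at $1,\dots,k-1$, the formula $\beta_{\Theta\setminus\Theta'}\wedge\alpha_{\Theta'}$ holds at $k$, and the suffix from $k$ satisfies $\Theta'$. This gives the first disjunct.

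Conversely, a witness for $\eta_\Theta$ satisfies $\Theta$. So does a finite witness for the first disjunct followed by a computation satisfying $\Theta'$. ∎

Below, $\langle C\rangle G^0\varphi$ abbreviates $\varphi\wedge\langle C\rangle G\varphi$, and $\langle C\rangle(\varphi U^0\psi)$ abbreviates $\psi\vee(\varphi\wedge\langle C\rangle(\varphi U\psi))$.

**Definition 8 (Axiom system).** The *ATL part* of the system $\mathbf R$ consists of the propositional tautologies and the axioms

- $\neg\langle C\rangle X\bot$ and $\langle C\rangle X\top$
- $\neg\langle\emptyset\rangle X\neg\varphi\to\langle N\rangle X\varphi$
- $\langle C\rangle X\varphi\wedge\langle C'\rangle X\psi\to\langle C\cup C'\rangle X(\varphi\wedge\psi)$, for $C\cap C'=\emptyset$
- $\langle C\rangle G\varphi\leftrightarrow\langle C\rangle X\langle C\rangle G^0\varphi$
- $\langle C\rangle(\varphi U\psi)\leftrightarrow\langle C\rangle X\langle C\rangle(\varphi U^0\psi)$
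- $\mathsf A\big(\xi\to(\varphi\wedge\langle C\rangle X\xi)\big)\to\mathsf A\big(\xi\to\langle C\rangle G^0\varphi\big)$
- $\mathsf A\big((\psi\vee(\varphi\wedge\langle C\rangle X\xi))\to\xi\big)\to\mathsf A\big(\langle C\rangle(\varphi U^0\psi)\to\xi\big)$.

Its rules are modus ponens, monotonicity (from $\varphi\to\psi$ infer $\langle C\rangle X\varphi\to\langle C\rangle X\psi$) and necessitation (from $\varphi$ infer $\mathsf A\varphi$). The *rational part* consists of

- **(R1)** $\langle C\rangle^r\gamma\to\langle C\rangle\gamma$
- **(R2)** $\langle C\rangle^r\gamma\to r_i$, for $i\in C$
- **(R3)** $\big(\bigwedge\Gamma\wedge\neg\bigvee\Delta\big)\to\mathsf E\big(\{\rho^+:\rho\in\Gamma\}\cup\{\rho^-:\rho\in\Delta\}\big)$, for every demand $(\Gamma,\Delta)$.

The system $\mathbf R^+$ adds the axioms $r_1,\dots,r_n$.

Axioms (R1) and (R2) express (H1). Given these, (R3) expresses (H2), by Lemmas 2 and 3. The rational operators need no induction axiom and no rule of their own.

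**Theorem 4.** *An R-ATL formula is valid for $\mathcal P$ iff it is derivable in $\mathbf R$. It is valid for $\mathcal P^+$ iff it is derivable in $\mathbf R^+$.*

The proof, in Appendix D, uses Theorem 1 to reduce completeness to that of ATL.

## 7 Levels of rationality

In infinite games, iterated dominance depends on the elimination procedure [3]. We use simultaneous elimination of all dominated strategies.

**Definition 9 (Levels).** Let $S_i^0(w)$ be the set of all strategies of $i$. Let $S_i^{k+1}(w)$ contain those $\sigma\in S_i^k(w)$ for which no $\sigma'\in S_i^k(w)$ is strictly better at $w$ against every profile in $\prod_{j\ne i}S_j^k(w)$. Let $\mathcal P^\omega$ be the class of CGSPs in which all these sets are nonempty.

Replace $\langle C\rangle^r$ in R-ATL by operators $\langle C\rangle^k$, where the *level* $k\ge1$ is written in unary. They quantify over strategies with components in $S_i^k(w)$, so $\langle C\rangle^1$ is $\langle C\rangle^r$. Put $r_i^k=\langle i\rangle^kX\top$. A demand is *graded* if the level of each member of $\Delta$ is at most the level of each member of $\Gamma$. For one agent all levels coincide, so we assume $n\ge2$.

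**Theorem 5.** *The logic with levels is soundly and completely axiomatized over $\mathcal P^\omega$ by the ATL part, the axioms $\langle C\rangle^k\gamma\to\langle C\rangle\gamma$ and $r_i^k$, and (R3) for graded demands. Its satisfiability problem is EXPTIME-complete.*

The proof is in Appendix E. It adjusts the utilities of Theorem 1 so that each later round of elimination removes exactly one level of tags.

## 8 Conclusion

With arbitrary preferences, rational capability is governed by two coherence conditions. They give a complete axiomatization of R-ATL and show that its satisfiability problem is no harder than that of ATL.

The models of Theorem 1 have infinite action sets and need not be stable. Our results therefore do not determine the logics of finite CGSPs or of stable CGSPs. By Example 2, the upper bound for the stable class also needs a new argument. By Example 3, requiring best computations to exist gives a strictly stronger logic, which remains to be characterized.

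## References

[1] R. Alur, T. A. Henzinger, O. Kupferman. Alternating-time temporal logic. *J. ACM* 49(5), 2002.

[2] N. Bulling, W. Jamroga, J. Dix. Reasoning about temporal properties of rational play. *Ann. Math. Artif. Intell.* 53, 2008.

[3] M. Dufwenberg, M. Stegeman. Existence and uniqueness of maximal reductions under iterated strict dominance. *Econometrica* 70(5), 2002.

[4] E. A. Emerson, J. Y. Halpern. Decision procedures and expressiveness in the temporal logic of branching time. *J. Comput. Syst. Sci.* 30(1), 1985.

[5] V. Goranko, G. van Drimmelen. Complete axiomatization and decidability of alternating-time temporal logic. *Theor. Comput. Sci.* 353, 2006.

[6] V. Goranko, D. Shkatov. Tableau-based decision procedures for logics of strategic ability in multiagent systems. *ACM Trans. Comput. Log.* 11(1), 2009.

[7] D. P. Guelev. On qualitative preference in alternating-time temporal logic with strategy contexts. arXiv:2502.13436, 2025.

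[8] M. O. Jackson. Implementation in undominated strategies: a look at bounded mechanisms. *Rev. Econ. Stud.* 59(4), 1992.

[9] Y. Li, E. Lorini. Reasoning about welfare-affecting capabilities in concurrent games. *KR*, 2026.

[10] Y. Li, E. Lorini, M. Mittelmann. Rational capability in concurrent games. *AAMAS*, 2025. Extended version: arXiv:2502.12286.

[11] F. Mogavero, A. Murano, G. Perelli, M. Y. Vardi. Reasoning about strategies: on the satisfiability problem. *Log. Methods Comput. Sci.* 13(1), 2017.

[12] M. Pauly. A modal logic for coalitional power in games. *J. Log. Comput.* 12(1), 2002.

[13] S. Schewe. ATL\* satisfiability is 2EXPTIME-complete. *ICALP*, 2008.

[14] M. Y. Vardi, L. Stockmeyer. Improved upper and lower bounds for modal logics of programs. *STOC*, 1985.

[15] D. Walther, C. Lutz, F. Wolter, M. Wooldridge. ATL satisfiability is indeed ExpTime-complete. *J. Log. Comput.* 16(6), 2006.

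## A Proof of Theorem 1

### A.1 The game structure

The set of *tags* of agent $i$ is the disjoint union
$$T_i=\Phi\;\cup\;\{\mathsf{go}\}\;\cup\;\{\mathsf{bet}(x,b):x\in\Phi^{N\setminus\{i\}},\ b\in\mathbb N,\ b\ge2\}.$$
For $n=1$, the only $x$ is the empty tuple. Write $\mathbf{go}$ for the profile in which all tags are $\mathsf{go}$. A tag is *good for $i$ at $w$* if it is a formula $\rho\in\Phi$ with $i\in C_\rho$ and $w\Vdash\rho$.

Let $w$ be a state of $M$ and $t\in\Phi^N$. Let $D$ be the set of agents whose tag in $t$ is good for them at $w$. For $\rho\in\Phi$, say that

- $t$ *supports* $\rho$ if $w\Vdash\rho$, $C_\rho\ne\emptyset$, and $t_i=\rho$ for all $i\in C_\rho$;
- $t$ *challenges* $\rho$ if $w\nVdash\rho$, $C_\rho=D$, and $t_i=\rho$ for all $i\notin D$.

The supported formulas have pairwise disjoint coalitions contained in $D$. Let $\Gamma$ consist of these formulas, together with $r_i$ for each remaining $i\in D$. These $r_i$ are true at $w$ by (H1). Let $\Delta$ be the set of challenged formulas, which has at most one member unless $D=N$. Then $(\Gamma,\Delta)$ is a demand active at $w$. By (H2), fix a computation $\ell(w,t)$ from $w$ that meets it.

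The states of $P$ are the tuples $s=(w,\mu,t,u)$, where $w,u$ are states of $M$, $t\in\prod_iT_i$, and $\mu$ is either $\mathsf{none}$ or a computation of $M$ from $w$. In the latter case $s$ is *scripted*. The components $t$ and $u$ record the last tags and the previous state. Put $\pi(s)=w$, and give $s$ the atoms of $w$.

An action of $i$ at $s$ is a pair consisting of a *base action* in $A_i(w)$ and a tag. Write $\nu'$ for a computation $\nu$ without its first state. Under base actions $a$ and tags $t$, the successor of $(w,\mu,\cdot,\cdot)$ is:

1. $(\nu(1),\nu',t,w)$ with $\nu=\ell(w,t)$, if $t\in\Phi^N$;
2. $(\nu(1),\nu',t,w)$ with $\nu=\mu$, if $t=\mathbf{go}$ and $\mu\ne\mathsf{none}$;
3. $(o(w,a),\mathsf{none},t,w)$ otherwise.

Computations of $P$ project under $\pi$ to computations of $M$. Any single agent can force rule 3 by betting.

For a computation $\lambda$ of $P$, let $t^h$ be the tag profile recorded in $\lambda(h)$. Rules 1 and 2 ignore base actions. So for each $t\in\Phi^N$, exactly one computation from $s$ has $t^1=t$ and $t^h=\mathbf{go}$ for all $h\ge2$. Call it $L(s,t)$. It projects to $\ell(\pi(s),t)$.

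### A.2 The preferences

At $s$, agent $i$ orders computations by the utility
$$
V_{i,s}(\lambda)=\begin{cases}
1-1/b&\text{if }t_i^1=\mathsf{bet}(x,b)\text{ and }t^1_{-i}=x,\\
3-1/b&\text{if }t_i^1=\mathsf{bet}(x,b)\text{ and }t^1_{-i}\ne x,\\
1&\text{if }t_i^1\text{ is good for }i\text{ at }\pi(s)\text{ and }t^h=\mathbf{go}\text{ for all }h\ge2,\\
0&\text{otherwise.}
\end{cases}
$$
A strategy *opens* with the tag it chooses on the one-state path $s$. It is *obedient* if it opens with a good tag and chooses $\mathsf{go}$ on all longer paths from $s$.

**Lemma 4.**

*(a) Every obedient strategy is rational at $s$.*

*(b) Let $\sigma$ be a strategy of $i$ that is rational at $s$. Then $\sigma$ opens with a good tag $\rho$. Moreover, for every $t\in\Phi^N$ with $t_i=\rho$, it chooses $\mathsf{go}$ on every prefix of $L(s,t)$ with at least two states.*

*Proof.* (a) Let $\sigma$ be obedient and $\sigma'$ arbitrary. If $\sigma'$ opens with $\mathsf{bet}(x,b)$, let the others open with $x$ and then always choose $\mathsf{go}$. Then $\sigma$ receives $1$ and $\sigma'$ receives less. If $\sigma'$ does not open with a bet, let the others always choose $\mathsf{go}$. Then $\sigma$ receives $1$ and $\sigma'$ at most $1$. So $\sigma'$ does not dominate $\sigma$.

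(b) The opening tags of the others do not depend on the strategy of $i$. Hence opening with $\mathsf{bet}(x,b)$ is dominated by opening with $\mathsf{bet}(x,b+1)$. Opening with a tag that is neither good nor a bet always yields $0$, and is dominated by any bet. So $\sigma$ opens with a good tag.

Suppose the last assertion fails for $t$, and let $\sigma'$ open with $\mathsf{bet}(t_{-i},2)$. If the others open with $t_{-i}$, the outcome of $\sigma$ is not $L(s,t)$, so $\sigma$ receives $0$ while $\sigma'$ receives $1/2$. Otherwise $\sigma$ receives at most $1$ while $\sigma'$ receives $5/2$. Thus $\sigma'$ dominates $\sigma$, a contradiction. ∎

### A.3 Preservation of truth

We argue by induction on the $\Phi$-formula $\psi$. Atoms and Boolean connectives are immediate. For $\psi=\langle C\rangle\gamma$ or $\psi=\langle C\rangle^r\gamma$, the induction hypothesis shows that a computation of $P$ satisfies $\gamma$ iff its projection does. Let $w=\pi(s)$.

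**Case 1: $w\Vdash\langle C\rangle\gamma$.** If $C=\emptyset$, all computations from $w$ satisfy $\gamma$, and hence so do all computations from $s$. Otherwise, let $C$ apply a witnessing strategy to the projected history and always bet. Only rule 3 is used, so all outcomes project to outcomes of that strategy. Thus $s\models\langle C\rangle\gamma$.

**Case 2: $s\models\langle C\rangle\gamma$.** Let $\sigma$ be a witness. If $C=N$, the agents can follow the projection of its outcome in $M$.

Otherwise fix a bet for each agent outside $C$. We define a strategy $f$ for $C$ in $M$, together with a lift of each finite path from $w$ consistent with $f$. The path $w$ lifts to $s$. Suppose $h$ ends in $u$ and lifts to $\hat h$. Let $f(h)$ consist of the base actions of $\sigma(\hat h)$. If $v$ is a possible successor under $f(h)$, lift $hv$ to $\hat h\,(v,\mathsf{none},t,u)$, where $t$ consists of the tags of $\sigma(\hat h)$ and the fixed bets. By rule 3, every outcome of $f$ lifts to an outcome of $\sigma$. Thus $w\Vdash\langle C\rangle\gamma$.

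**Case 3: $\rho=\langle C\rangle^r\gamma$ and $w\Vdash\rho$.** By (H1), $w\Vdash\langle C\rangle\gamma$. For $C=\emptyset$ the argument of Case 1 suffices, so let $C\ne\emptyset$. Fix a witnessing strategy $f^h$ for each $\rho$-winning path $h$ from $w$.

We define a strategy for $C$ on paths $s_0\cdots s_k$ with $s_0=s$. Let $j\le k$ be maximal such that $s_1,\dots,s_j$ are all scripted, and let $h=\pi(s_0\cdots s_j)$. The members of $C$ choose the base actions $f^h(\pi(s_0\cdots s_k))$, or arbitrary ones if $h$ is not $\rho$-winning. They choose the tag $\rho$ if $k=0$, and $\mathsf{go}$ otherwise. Each component is obedient, hence rational by Lemma 4(a).

Consider an outcome $s_0s_1\cdots$. Since $C\neq\emptyset$, rule 1 can be used only at the first step, and rule 2 only at later steps. So the scripted states among $s_1,s_2,\dots$ form an initial segment, of length $j\le\infty$. If $j>0$, the first tag profile $t$ supports $\rho$, and up to position $j$ the projection follows the $\rho$-safe computation $\ell(w,t)$.

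If $j=\infty$, the projection is $\ell(w,t)$ and satisfies $\gamma$. If $j$ is finite, then $h=\pi(s_0\cdots s_j)$ is $\rho$-winning, by safety when $j>0$ and by (H1) when $j=0$. From $s_j$ onwards only rule 3 is used and $C$ follows $f^h$, so again the projection satisfies $\gamma$. Thus $s\models\rho$.

**Case 4: $\rho=\langle C\rangle^r\gamma$ and $w\nVdash\rho$.** Let $\sigma$ be any strategy for $C$ whose components are rational at $s$. For $i\in C$, let $t_i$ be the opening tag of $\sigma_i$, which is good by Lemma 4(b). For $i\notin C$, let $t_i=\rho$, which is not good. Then $t$ challenges $\rho$.

Let the agents outside $C$ open with $\rho$ and then always choose $\mathsf{go}$. By Lemma 4(b), the outcome is $L(s,t)$. Its projection $\ell(w,t)$ violates $\gamma$. Thus $s\not\models\rho$. ∎

## B Proof of Theorem 2

**Left to right.** Let $M$ be the quasi-model induced by a CGSP in which $\varphi$ is satisfied. It is coherent by Lemma 1, so we may construct $P$ as in Appendix A. Then $\varphi$ is satisfied in $P$, and (E1) holds throughout $P$ by Lemma 1. At $s=(w,\mu,t,u)$, let

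- $g_i$ hold iff $t_i$ is good for $i$ at $u$;
- $z$ hold iff $s$ is scripted;
- $c$ hold iff $s$ is scripted and $t=\mathbf{go}$;
- $m_\theta$ hold iff $s$ is scripted and $\mu$ satisfies $\theta$ in $M$.

A computation $\nu$ satisfies $\theta$ iff either $\beta_\theta$ holds at $\nu(1)$, or $\alpha_\theta$ holds there and $\nu'$ satisfies $\theta$. Since $\alpha_\theta$ and $\beta_\theta$ are $\Phi$-formulas, Theorem 1 gives:

> (†) A successor obtained from $\nu$ by rule 1 or 2 satisfies $[\theta]$ iff $\nu$ satisfies $\theta$.

For (E2), let $\rho$ be true at $s$ and let $C$ choose the tag $\rho$. Every resulting successor satisfies $g_C$. If $C\ne\emptyset$, a scripted successor comes from some $\ell(w,t)$ with $t$ supporting $\rho$, and this computation is $\rho$-safe. If $C=\emptyset$, every computation from $w$ is $\rho$-safe. In both cases Lemma 2 and (†) give $[\rho^+]$ at every resulting scripted successor.

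For (E3), let $\rho$ be false at $s$. A joint action of $C$ that forces $g_C$ has good tags. If the others choose $\rho$, the resulting profile challenges $\rho$. By Lemma 2 and (†), the successor satisfies $z\wedge[\rho^-]$.

A scripted state has exactly one successor satisfying $c$, namely the one given by rule 2. This yields (E4) and, with (†), also (E5). Following $\mu$ by rule 2 yields (E6). So $\chi$ holds throughout $P$.

**Right to left.** Restrict a model of $tr(\varphi)$ to the states reachable from the point of evaluation. This gives a quasi-model in which $\chi$ holds everywhere. By Theorem 1, it suffices to prove coherence. (H1) is (E1). For (H2), let $(\Gamma,\Delta)$ be active at $w$.

If $\Delta=\emptyset$, combine the ordinary strategies that (E1) provides for the members of $\Gamma$. Any outcome meets the demand.

Otherwise let $\Theta=\{\rho^+:\rho\in\Gamma\}\cup\{\rho^-:\rho\in\Delta\}$. Combine the joint actions given by (E2) into one for $D$. It forces $g_D$, and it forces $z\to[\rho^+]$ for every $\rho\in\Gamma$. For each $\rho\in\Delta$, (E3) shows that it admits a successor satisfying $z\wedge[\rho^-]$. Since $|\Delta|=1$ or $D=N$, one successor $v_1$ serves for all of $\Delta$. Thus $v_1$ satisfies $z$ and every $[\theta]$ with $\theta\in\Theta$.

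We extend $wv_1$ using only states that satisfy $c$. Call $\theta$ *pending* on $wv_1\cdots v_h$ if $\beta_\theta$ fails at $v_1,\dots,v_h$. By induction using (E5), if $\theta$ is pending then $\alpha_\theta\wedge m_\theta$ holds at $v_1,\dots,v_h$.

While some strong $\theta$ is pending, use (E6) to extend the path to a state satisfying $\beta_\theta$. This happens at most $|\Theta|$ times. Then extend the path forever using (E4). On the resulting computation, each $\alpha_\theta$ holds at all positive positions before the first positive position satisfying $\beta_\theta$. For strong $\theta$ such a position exists. So the computation satisfies $\Theta$, and it meets the demand by Lemma 2.

Both directions preserve the truth of all $r_i$ at all states, which gives the statement for $\mathcal P^+$. ∎

## C Proof of Theorem 3

From left to right, take $P$ and the atoms $g_i$ as in Appendix B. Let $c_i$ hold iff the recorded tag of $i$ is $\mathsf{go}$. We check (E\*).

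If $\rho$ is true at $s$, the strategy of Case 3 in Appendix A enforces $\gamma\wedge Xg_C\wedge XGc_C$. Suppose instead that $\rho$ is false and that a strategy for $C$ enforces $Xg_C\wedge XGc_C$. It opens with good tags, and afterwards chooses $\mathsf{go}$ along all its outcomes. Let the others open with $\rho$ and then choose $\mathsf{go}$. The outcome is $L(s,t)$ for a profile $t$ that challenges $\rho$, so it violates $\gamma$.

From right to left, restrict again to reachable states. (E1) gives (H1). For an active demand, combine the strategies that (E\*) provides for $\Gamma$. The resulting strategy for $D$ enforces $Xg_D\wedge XGc_D$, and its outcomes are $\rho$-safe for every $\rho\in\Gamma$. By (E\*), it enforces no $\gamma_\rho$ with $\rho\in\Delta$. As in Lemma 1, one of its outcomes meets the demand. Theorem 1 now applies, and $\mathcal P^+$ is handled as before. ∎

## D Proof of Theorem 4

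**The ATL part.** Goranko and van Drimmelen [5] prove completeness for ATL with primitive operators $X,G^0,U^0$ over CGSs with finite action sets. Their system is our ATL part, with the two equivalences in the form
$$\langle C\rangle G^0\varphi\leftrightarrow\varphi\wedge\langle C\rangle X\langle C\rangle G^0\varphi,$$
$$\langle C\rangle(\varphi U^0\psi)\leftrightarrow\psi\vee\big(\varphi\wedge\langle C\rangle X\langle C\rangle(\varphi U^0\psi)\big).$$
These follow propositionally from ours. Our equivalences, with the derived replacement of equivalents under ATL operators, also rewrite every ATL formula in terms of $X,G^0,U^0$. Hence our ATL part derives every substitution instance of an ATL validity.

Its soundness does not depend on finiteness. Only the two induction axioms need comment. For the first, choose at each reachable $\xi$-state a joint action forcing $\xi$. For the second, start at a reachable state where $\xi$ fails. Against any strategy of $C$, the premise lets us build an outcome on which $\xi$, and hence $\psi$, fails forever or up to and including a state where $\varphi$ fails. It follows that ATL has the same validities with finite and with arbitrary action sets.

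**Soundness.** The ATL part is sound in every quasi-model, and so in every CGSP. Axioms (R1)–(R3) are valid by Lemmas 1–3. The axioms $r_i$ are valid for $\mathcal P^+$ by definition.

**Completeness.** Let $\varphi$ be valid for $\mathcal P$ and let $\Phi=\Phi(\varphi)$. Let $\kappa$ be the conjunction of the finitely many instances of (R1) and (R2) for members of $\Phi$, and of (R3) for demands over $\Phi$.

We claim that $\mathsf A\kappa\to\varphi$ holds at every state of every quasi-model. Suppose it fails at $w$, and restrict the quasi-model to the states reachable from $w$. There $\kappa$ holds everywhere, so the restriction is $\Phi$-coherent by Lemmas 2 and 3. Theorem 1 then yields a CGSP falsifying $\varphi$, a contradiction.

So $\mathsf A\kappa\to\varphi$ is a substitution instance of an ATL validity, and is derivable. Necessitation gives $\mathsf A\kappa$, and modus ponens gives $\varphi$. For $\mathcal P^+$, add $r_1,\dots,r_n$ to $\kappa$. The CGSP given by Theorem 1 then lies in $\mathcal P^+$. ∎

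## E Proof of Theorem 5

Let $K\ge1$ bound the levels in the given formula, and let $\Phi$ also contain $r_i^k$ for all $i$ and all $1\le k\le K$. Coherence now requires (H1), the truth of all these $r_i^k$ everywhere, and (H2) for graded demands. Lemma 1 holds for $\mathcal P^\omega$ with the same proof, because $S_i^k(w)$ decreases with $k$.

**Changes to the construction.** The *rank* of a tag for $i$ at $w$ is its level if it is good, and $0$ otherwise. We make three changes to Appendix A.

1. To challenge a formula of level $k$, a profile must also have rank at least $k$ at every agent of $D$.
2. We complete $\Gamma$ with the formulas $r_i^K$ instead of $r_i$. The resulting demand is graded, since each supported formula is the tag of an agent in $D$.
3. We replace the value $1$ in the third clause of $V_{i,s}$ by
$$1+\frac1{1+|d_i-e_i|},\qquad e_i=\min\Big(K,\ 1+\min_{j\ne i}d_j\Big),$$
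where $d_j$ is the rank of $t_j^1$. This value lies in $(1,2]$.

**The first round.** The proof of Lemma 4(b) still applies, since $2<5/2$. So does the comparison with bets in Lemma 4(a). To compare an obedient strategy of opening rank $d$ with a strategy that does not open with a bet, let each other agent $j$ open with $r_j^{d-1}$, or with $\mathsf{go}$ if $d=1$, and then choose $\mathsf{go}$. The obedient strategy receives $2$ and the other at most $2$. So Lemma 4 remains true.

**Later rounds.** We claim that for $1\le k\le K$, the set $S_i^k(s)$ consists of the members of $S_i^1(s)$ whose opening rank is at least $k$. The case $k=1$ follows from Lemma 4(b).

By the same lemma, a profile from $\prod_jS_j^1(s)$ with opening tags $t$ has outcome $L(s,t)$. Its utilities are therefore given by the displayed formula. By Lemma 4(a), every rank from $1$ to $K$ occurs in each $S_j^1(s)$.

Assume the claim for some $k<K$. Against the surviving profiles, $e_i$ takes exactly the values $k+1,\dots,K$. So a strategy of rank $k$ is dominated by a surviving strategy of rank $k+1$. A surviving strategy of rank $d>k$ attains the maximum value $2$ against a profile with $e_i=d$, so it survives again. This proves the claim.

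After round $K$, all surviving profiles give utility $2$, and nothing more is eliminated. Hence $P\in\mathcal P^\omega$.

**Truth and completeness.** Cases 1 and 2 of Appendix A do not involve preferences. For $\rho$ of level $k$, the strategies in Case 3 are obedient and have rank $k$, so they lie in $S_i^k(s)$. In Case 4, strategies from $S_i^k(s)$ satisfy Lemma 4(b) and have rank at least $k$, so $t$ challenges $\rho$. Thus Theorem 1 holds for the language with levels. The argument of Appendix D now gives soundness and completeness, with the new axioms for $\Phi$ as the conjuncts of $\kappa$.

**Complexity.** Replace $g_i$ by atoms $g_i^1,\dots,g_i^K$. Add to $\chi$ all $r_i^k$ and all implications $g_i^{k+1}\to g_i^k$. For $\rho$ of level $k$, use $g_C^k$ in (E2) and (E3).

In the first half of Appendix B, let $g_i^k$ mean that the recorded tag had rank at least $k$ at the previous state. A joint action forcing $g_C^k$ then has the ranks needed for a challenge. In the second half, gradedness ensures that the combined joint action forces $g_D^k$ for every level $k$ occurring in $\Delta$. The rest of that proof is unchanged. This gives a polynomial embedding into ATL, and hardness follows as in Corollary 1. ∎
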